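# The critical-pair test for CHR is unsound: an exact replacement and its limits

Claude

*Autonomous unpublished manuscript*

## 1. Background and summary

The central result on confluence of Constraint Handling Rules (CHR) is the following.

> **Classical claim.** A terminating program with logical built-ins is confluent if and only if its critical pairs are joinable. Hence its confluence is decidable.

Abdennadher, Frühwirth and Meuss [AFM] proved this for simplification rules. Abdennadher [A] stated the extension to propagation rules, and it became standard [F]. Later work added:

- invariants (Duck, Stuckey and Sulzmann [DSS]);
- equivalences and non-logical built-ins (Christiansen and Kirkeby [CK], the source paper, and [CK2]);
- a critical-pair test for compatible equivalences with invariants (Gall and Frühwirth [GF]).

The source paper restates the classical claim and asks how far its own, more general method can be mechanized.

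**The classical claim is false.** I give a three-rule program without variables whose critical pairs are all joinable, although one query has two answers. Two derivations can reach isomorphic states in which different original atoms survive, and the propagation history of a larger state can detect the difference. In graph rewriting, the analogous phenomenon makes confluence of terminating systems undecidable (Plump [P]). So the counterexample reopens the decidability question itself.

The main theorem answers it for range-restricted programs over any decidable constraint theory. If rules have at most h heads, a finite set of test states with at most **2h² atoms** decides confluence. Quadratic size is necessary. The theorem also allows equivalences and invariants, and it yields a decision procedure for five of the six non-logical tests of [CK]. By contrast, the property "every query has a unique answer" is undecidable.

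I checked the counterexample against the definitions in [CK]. Other literature is cited from memory. I know of no earlier report of the error or of the theorems below. The proofs use only König's lemma and the undecidability of halting for two-counter machines.

## 2. Setting

**Built-ins.** Fix a first-order language with equality and a class of structures, and write ⊨ for entailment. *Stores* are formulas from a class that contains true and false and is closed under conjunction and substitution. There are finitely many user predicates.

**Rules.** A program is a finite set of rules. A rule has:

- between 1 and h *heads*, each kept or removed, whose arguments are distinct variables;
- a *guard* and a *told constraint*, both of which are stores;
- a *body*, which is a list of user atoms.

A rule that removes nothing is a *propagation rule*, and it tells nothing. As in [CK], a built-in in a body first enters the state and is executed later. We model it by a user atom, with a one-headed rule that removes the atom and tells the constraint.

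All programs are **range-restricted**: every free variable of a rule occurs in its heads. Terms may use definable functions, so head patterns and functionally determined local variables are covered. For example, the head p(f(Y)) becomes p(X) with guard X = f(arg(X)). What is excluded is the creation of undetermined fresh variables.

**States.** A state x consists of a finite set of *occurrences* labelled by user atoms, a store B_x, and a *history*.

A *token* of x is a propagation rule together with a tuple of distinct occurrences that fits its heads and whose guard B_x entails. The history is a set of tokens, called *records* or *spent* tokens. The other tokens are *pending*.

For a set U of records, **x + U** denotes x with the members of U made pending again. A *query* is a state with empty history.

**Steps.** A rule applies to distinct occurrences that fit its heads if the store entails its guard and, for a propagation rule, the token is pending. The step:

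1. deletes the removed occurrences and all records mentioning them;
2. adds new occurrences for the body;
3. conjoins the told constraint;
4. records the token, if the rule is a propagation rule.

New occurrences are always distinct from all others under discussion. States with unsatisfiable store are *failed*. They have no steps and are all identified. A state without steps is *final*. A program *terminates* if no state has an infinite derivation.

**Equivalence.** For each user predicate, fix a formula E defining an equivalence on argument tuples. Assume that E is *compatible* with the rules:

- replacing heads by E-equivalent ones preserves the truth of the guard;
- if the guard holds, it also preserves the truth of the told constraint and gives E-equivalent body atoms.

Equality is always compatible. Two occurrences are *alike* if they have the same predicate and the store entails E for their arguments.

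Write x ≈ y if both states are failed, or if their stores are equivalent and some bijection between alike occurrences carries one history to the other. When E is equality, this is the usual identity of states, with all variables global.

By compatibility, ≈ is a step-by-step bisimulation. Call a state x *confluent* if all final states reachable from it are ≈-equivalent, and then write nf(x) for any one of them. A terminating program is confluent modulo ≈ exactly when all its states are confluent.

**Invariants.** A *hereditary invariant* is a set of states closed under steps, changes of history, and deletion of occurrences together with their records. It is a *counting invariant* if membership is a decidable condition on the multiset of predicates, such as "at most one `set` atom".

## 3. Results

**Theorem 1 (failure of the classical test).**

(a) There is a terminating three-rule propositional program whose critical pairs are all joinable, but which has a query with two different answers.

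(b) For every h ≥ 2, there is a terminating propositional program with at most h heads per rule whose smallest non-confluent state has exactly h² − h + 1 atoms.

An overlap of two rules has at most 2h − 1 atoms. So by (b), it is not even enough to check that every overlap state is fully confluent.

A **test state** is built as follows.

1. Take at most 2h² occurrences, with pairwise distinct variables as arguments.
2. Choose a set Γ of rule applications to tuples of these occurrences.
3. Take the conjunction of their guards as the store.
4. Take any set of propagation applications in Γ as the history.

Up to renaming, there are finitely many test states.

**Theorem 2 (main theorem).** Let P be a terminating range-restricted program with at most h heads per rule, and let ≈ be compatible.

(a) All states of a hereditary invariant are confluent if and only if those with at most 2h² atoms are.

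(b) All states of a counting invariant are confluent if and only if the test states in it are. In particular, P is confluent modulo ≈ if and only if all test states are confluent.

(c) The properties in (b) are decidable whenever entailment of stores and of E-formulas by stores is decidable.

Next consider the non-logical semantics of [CK], over Prolog terms with infinitely many constants and unary function symbols. Call a program *non-binding* if the only built-ins in bodies and states are `true` and `fail`. All three case studies in [CK] are of this kind.

**Theorem 3 (non-logical built-ins).** Consider terminating, range-restricted, non-binding programs.

(a) Theorem 2(a) holds for arbitrary guards.

(b) If guards apply `var`, `nonvar`, `ground`, `constant` and `==` to terms over head variables, confluence is decidable. This remains true under a counting invariant and modulo a compatible uniform equivalence, as defined in §7.

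(c) Adding any one of `\=`, `>=` or `is` makes plain confluence Π⁰₁-complete. Here arithmetic is exact and includes subtraction and `min`.

**Theorem 4 (queries).** For terminating range-restricted programs over finite trees, it is Π⁰₁-complete whether every query is confluent. This holds without guards, with `fail` as the only built-in, and with a single propagation rule, which has one head.

In the algorithmic statements, termination, compatibility and invariance are assumed, not decided. The reductions always produce terminating programs.

## 4. Proof of Theorem 1

**(a)** Consider this program.

```
r1 @ a, p <=> p.
r2 @ a    <=> true.
r3 @ p, q ==> c.
```

Rules r1 and r2 consume an `a`. Hence only finitely many occurrences of `p` are created, and the program terminates.

Apart from overlaps of an application with itself, the overlaps on a removed atom are as follows.

| Overlap | Rules | Join |
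|---|---|---|
| a, p | r1, r2 | Both give p. |
| a, p, p | r1, r1 | Both give p, p. |
| a, a, p | r1, r1 | Both give a, p. |
| a, p, q | r1, r3 | Both r1;r3 and r3;r2 give p, q, c, with the token spent. |

So all critical pairs are joinable. But the query `a, p, q` has two final states:

- r2;r3 gives `p, q, c`;
- r3;r1;r3 gives `p, q, c, c`, because r1 creates a new `p`.

This refutes the claim in [CK, §2.2], and the combination of its Minimal I-corner Theorem and Least I-corner Lemma. The first join in the table is lost when one adds `q` and a record for `p, q`. The general Critical Corner Theorem of [CK] quantifies over all contexts, and this example does not contradict it.

**(b)** Put m = h − 1 and take these rules, with kept heads to the left of the backslash.

```
p_1, ..., p_m \ s        <=> true.
p_2, ..., p_m \ s, p_1   <=> p_1.
p_i, q_i1, ..., q_im     ==> c_i.        (1 ≤ i ≤ m)
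c_i, p_(i+1)             <=> p_(i+1).    (1 ≤ i < m)
c_i, c_i                 <=> c_i.        (1 ≤ i ≤ m)
```

Say that p_i is *renewed* when it is removed and re-created. The atom p_1 is renewed finitely often. If p_i is renewed finitely often, then the i-th propagation rule fires finitely often, so p_(i+1) is renewed finitely often. Hence the program terminates.

In any maximal derivation:

- The multiset of p's and q's is preserved. The s's vanish exactly when all p_i are present.
- The atom c_i appears at some time exactly when it is present initially, or a token producing it is pending initially, or p_i is renewed and all q_ij are present.
- The atom p_(i+1) is renewed exactly when it is present and c_i appears.
- One copy of c_i remains exactly when c_i appears and either i = m or p_(i+1) is absent. Otherwise none remains.

Thus the final state depends only on the initial state and on whether p_1 is renewed. There is a choice only if s and all p_i are present. In that case c_m is the only c_i that can remain. If some q_ij is missing, the appearance of c_i, …, c_m does not depend on the choice.

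A non-confluent state therefore has at least 1 + m + m² = h² − h + 1 atoms. The state with one copy of s, of each p_i and of each q_ij, with all tokens spent, can end with or without c_m. ∎

## 5. Four lemmas

From now on P terminates. Termination is used in two ways beyond induction, each time by running the program on two copies of a state. Lemma 3 limits how far the renewal of one atom can spread. Lemma 4 permits induction on a state that has the pending tokens of two different branches at once.

### Replay

An *embedding* y ↪ x is given by a substitution θ such that:

- every occurrence of y is an occurrence of x, with its label instantiated by θ;
- B_x ⊨ B_yθ;
- every record of x consisting of occurrences of y is a record of y.

The embedding is *exact* if, conversely, every record of y is a record of x. The other occurrences of x form the *context*. A tuple is *outer* if it contains a context occurrence.

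Any derivation y →* y′ can be *replayed* from x, stopping if the store becomes unsatisfiable. Indeed, guards remain entailed and the tokens to be fired are unspent.

For an exact embedding, the result is called the *lift* of y′. It consists of:

- the occurrences of y′, instantiated by θ, and the context;
- the store B_x ∧ B_y′θ;
- the records of y′, and those outer records of x that lost no occurrence.

Similarly, replaying w →* w′ from w + U gives w′ + U′, where U′ consists of the members of U that lost no occurrence.

**Lemma 1.** Let y₁ ≈ y₂ be non-failed final states whose common occurrences have the same labels in both. Some bijection witnessing y₁ ≈ y₂ fixes every common occurrence.

*Proof.* In a non-failed final state, the history is the set of all tokens. So every bijection between alike occurrences preserves it. Each class of alike atoms has the same size in both states. Within each class, fix the common occurrences and match the others arbitrarily. ∎

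Call w *good* if every state obtainable from it by steps, and by marking pending tokens as spent, is confluent. This includes w itself. Goodness is preserved by these operations and by ≈.

**Lemma 2 (one token suffices).** If w + U is good and nf(w + U) ≉ nf(w), then nf(w + τ) ≉ nf(w) for some τ ∈ U.

*Proof.* Fix a derivation w →* n with n final. The state n is not failed, since otherwise w + U would also fail. Let U′ consist of the members of U that survive. Then w + U →* n + U′, and w + τ →* n + τ for each τ ∈ U′.

Suppose the conclusion is false. Then each n + τ with τ ∈ U′ reduces to a final state n_τ ≈ n.

Let τ ∈ V ⊆ U′. Replaying this derivation from n + V gives n_τ + V′, where V′ ⊆ V∖{τ} consists of the survivors. By Lemma 1, n_τ + V′ ≈ n + V′. By induction on |V|, the state n + U′ reduces to a state equivalent to n. This is a contradiction. ∎

**Lemma 3 (no self-renewal).** Let y be a non-failed final state. Let 𝒯 be a nonempty set of its tokens, each with at least two occurrences. Suppose that for each τ ∈ 𝒯 we are given a derivation

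e_τ : y + τ →⁺ y_τ ≈ y.

Then some e_τ removes no occurrence of any token in 𝒯.

*Proof.* Suppose otherwise. Call a state *charged* if, up to ≈:

- it has the store of y and two copies of each occurrence of y; and
- some copy of a token τ ∈ 𝒯 is pending, where each position may use either copy.

Charged states exist. Given one, name the copies so that the pending token lies in the first half. Then y + τ embeds as the first half, since every token of y + τ other than τ is spent.

Replay e_τ, and identify y_τ with y by Lemma 1. By assumption, e_τ removes an occurrence a of some τ′ ∈ 𝒯. The identification matches a with a newly created occurrence.

Form a copy of τ′ from this new occurrence and the second-half copies of the other occurrences of τ′. This token is not an old record, because it contains a new occurrence. The replay did not fire it, because it meets the second half. So it is pending, and the resulting state is charged.

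Repeating this gives an infinite derivation, a contradiction. ∎

### Merging two branches

Let y ↪ x be exact. Let d₁ and d₂ be nonempty derivations from y to final states y₁ ≈ y₂, with non-failed lifts v₁ and v₂.

Take a bijection φ from Lemma 1 and extend it by the identity on the context. It identifies v₁ with v₂ except possibly for their histories. Let u be v₁, keeping only those records whose φ-images are records of v₂. We call u a *merge* of x.

We use the following fact.

> **(M)** If exactly one of the tokens σ of v₁ and φ(σ) of v₂ is spent, then σ is outer and contains an occurrence that is not in v₂.

Indeed, φ preserves the histories of y₁ and y₂, so σ is outer. If all occurrences of σ were in v₂, then φ(σ) = σ, and it would be spent in either lift exactly when it is spent in x.

Write x ≻ w if x → w, or x = w + τ for a record τ of a non-failed w, or w is a merge of x.

**Lemma 4.** There is no infinite ≻-chain.

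*Proof.* Say that X *doubles* a non-failed state x if, up to ≈, it has the store of x and its occurrences are divided into:

- a left half and a right half, each a copy of the occurrences of x;
- a *reserve*, which no record of X mentions.

For each pending token of x, the reserve must contain two designated copies of that token's body, called its left and right *credits*. Credits are pairwise disjoint, and an empty body also counts as a credit. The reserve may contain other atoms. The history of X is otherwise arbitrary.

Every non-failed state has a double. We show that if x ≻ w and w is not failed, then every double X of x reduces to a double of w.

*Simulation in one half.* Either half can simulate a derivation x →* v as follows.

- A step that removes atoms is performed in that half.
- A token that was already a token of x is simulated by moving its credit from the reserve into the half.
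- Any other token is actually fired in the half.

The last operation is allowed by this observation.

> **(∗)** If σ is not a token of x, then no copy of σ is a record of X.

Either σ contains a new occurrence, whose copy is new or comes from the reserve, or B_x does not entail its guard. In both cases (∗) follows.

At the end, the half can supply one credit for each token σ pending in v. If σ is a token of x, its credit is unused. Otherwise, fire the copy of σ now and put the body in the reserve. This does not change the store.

*The first two kinds of ≻-step.* For x → w, simulate the step in both halves. For x = w + τ, stop designating the credits of τ.

*A merge.* Simulate the replay of d₁ on the left, and then the replay of d₂ on the right. The stronger store disables nothing, and the final store is equivalent to that of the merge. Pair the two halves using φ.

A token pending in both lifts receives one credit from each half. By symmetry, it remains to find a second credit for a token σ pending in v₁ only. By (M), σ is outer and is not a token of v₂.

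- If σ is a token of x, its right credit is still available. The derivation d₂ fires no outer token, and no token of v₂ claims this credit.
- Otherwise, fire σ a second time, taking one context occurrence from the right half and the other occurrences from the left. This copy is unspent by (∗), and because the simulations fired only tuples within a single half.

Under the pairing, copies of different tokens of the merge are different tuples, so these firings do not conflict. We have obtained a double of the merge.

Finally, a ≻-step simulated without any actual step uses or discards a credit and creates none. So an infinite ≻-chain would produce infinitely many actual steps, contradicting termination. ∎

## 6. Proof of Theorem 2

Consider a state x and two steps from it. Let K be the set of their head occurrences, so |K| ≤ 2h.

A *core system* assigns a state x_A with occurrence set A to every set A ⊇ K of occurrences of x. We require that:

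- there are exact embeddings x_A ↪ x_A′ ↪ x for A ⊆ A′, whose substitutions compose;
- both given steps are possible in x_K.

**Proposition 5.** Let I be a set of states closed under steps and changes of history, and suppose it contains a non-confluent state. Then there are a state x ∈ I and two steps from x with the following property. In every core system, some state x_A + U with |A| ≤ 2h² is non-confluent.

*Proof.* The set I is closed under ≻. By Lemma 4, choose a ≻-minimal non-confluent state x ∈ I. Every w with x ≻ w is then good. In particular, there are steps x → x₁ and x → x₂ with nf(x₁) ≉ nf(x₂).

Fix a core system for these steps. Assume, for a contradiction:

> **(H)** Every x_A + U with |A| ≤ 2h² is confluent.

We will find records whose reactivation changes the final result. Each one will involve a further occurrence of K, which cannot go on indefinitely.

**Step 1: the first record.** Extend the two steps from x_K to maximal derivations d₁ and d₂. By (H), their results are equivalent. Their lifts v₁ and v₂ have equivalent stores, and nf(v₁) ≉ nf(v₂). So neither lift is failed.

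Their merge u is good. By symmetry, assume nf(u) ≉ nf(v₁), and put N = nf(v₁).

We have u = v₁ + U, where U consists of the records of v₁ whose images are pending in v₂. By Lemma 2, some σ ∈ U satisfies nf(v₁ + σ) ≉ N. The state v₁ + σ is good.

By (M), σ is outer, so it is a record of x. Also by (M), it contains an occurrence that is not in v₂. This occurrence belongs to K and is removed by d₂.

**Step 2: stages.** A *stage* consists of:

- a set A ⊇ K;
- a derivation d from x_A to a final state y, with lift v;
- a set 𝒯 of records of x_A.

Write occ(𝒯) for the set of occurrences in members of 𝒯. We require the following.

1. The state v is good and not failed, and nf(v) ≈ N.
2. Each τ ∈ 𝒯 has at least two occurrences and survives d. The state v + τ is good, and nf(v + τ) ≉ N.
3. Each τ ∈ 𝒯 is *idle in small cores*: for all A′ ⊇ A with |A′| ≤ 2h², and all sets U of records,

   nf(x_A′ + (U ∪ {τ})) ≈ nf(x_A′ + U).
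4. A = K ∪ occ(𝒯), each member of 𝒯 meets K, and |𝒯| ≤ |K ∩ occ(𝒯)|.

Condition 4 gives

|𝒯| ≤ |K| and |A| ≤ |K| + |𝒯|(h − 1) ≤ 2h².

There is an initial stage, with A = K, d = d₁ and 𝒯 = ∅.

A *next record* for a stage is an outer record σ of v such that:

- v + σ is good and nf(v + σ) ≉ N;
- σ contains an occurrence a ∈ K∖occ(𝒯) that is removed by some derivation from x_A + U₀, for some U₀ ⊆ 𝒯.

**Step 3: every stage has a next record.** For the initial stage, this is Step 1. All later stages have 𝒯 ≠ ∅, so assume this.

Let τ ∈ 𝒯. Replaying d gives x_A + τ →* y + τ. By (H) and condition 3, there is a derivation

e_τ : y + τ →⁺ y_τ ≈ y.

Lift it along the exact embedding y + τ ↪ v + τ. By Lemma 1 and the description of lifts, the result is equivalent to v + U_τ. Here U_τ is the set of outer records of v that contain an occurrence removed by e_τ.

Hence v + U_τ is good and nf(v + U_τ) ≉ N. By Lemma 2, some σ_τ ∈ U_τ satisfies nf(v + σ_τ) ≉ N. The state v + σ_τ is good.

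Choose an occurrence a_τ of σ_τ that e_τ removes. Since σ_τ is a record of x, the occurrence a_τ belongs to both x and y. Therefore a_τ ∈ A.

By Lemma 3, there is a τ with a_τ ∉ occ(𝒯). For this τ, condition 4 gives a_τ ∈ K. The derivation d followed by e_τ starts from x_A + τ and removes a_τ. Thus σ_τ is a next record, with U₀ = {τ}.

**Step 4: a next record gives a larger stage.** Let σ be a next record. Put

A⁺ = A ∪ occ(σ) and 𝒯⁺ = 𝒯 ∪ {σ}.

Condition 4 holds because σ contains a new member of K. Since σ is also outer, it has at least two occurrences.

Replay d from x_A⁺ and continue to a final state. Let v⁺ be its lift. The substitutions compose, so v →* v⁺.

For τ ∈ 𝒯⁺, replay this last derivation from v + τ. If it failed, or removed an occurrence of τ, it would end in v⁺. That would give nf(v + τ) ≈ N, which is false. So τ survives, v⁺ is not failed, and v + τ →* v⁺ + τ. This proves conditions 1 and 2.

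Condition 3 persists for the members of 𝒯. To prove it for σ, take A′ ⊇ A⁺ with |A′| ≤ 2h², and any U. Consider the two states

x_A′ + (U ∪ U₀ ∪ {σ}) and x_A′ + (U ∪ U₀).

From both, replay the derivation from x_A + U₀ that removes a. The starting states differ at most in the record σ, and removing a erases this difference. So they have a common descendant, and by (H) their normal forms are equivalent.

The members of U₀ are idle, so U₀ can be omitted on both sides. This proves condition 3 for σ.

Steps 3 and 4 produce stages with arbitrarily large 𝒯, contradicting |𝒯| ≤ |K|. ∎

**Proof of Theorem 2.** In (a) and (b), necessity is immediate.

For sufficiency in (a), apply Proposition 5 with x_A obtained from x by deleting the occurrences outside A. Every x_A + U belongs to the invariant.

For sufficiency in (b), give each occurrence of x its own distinct variables as arguments. Define x_A as follows:

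- its history consists of the records of x within A;
- its store is the conjunction of the guards of these records and of the two given steps.

The embeddings between cores use the identity substitution. The embeddings into x restore the actual arguments. This is a core system, and every x_A + U with |A| ≤ 2h² is a test state in the invariant.

For (c), the derivation tree of a test state is finitely branching and has no infinite branch, so it is finite. Decidable entailment lets us compute the tree and compare its leaves. ∎

## 7. Proof of Theorem 3(a) and (b)

Take the structure whose elements are all Prolog terms, including Prolog variables, each named by a closed term. In a non-binding program, every guard is a relation on this structure. The states of [CK] are the closed states with store true, together with failure.

The only constraint ever told that changes the store is false. So termination on closed states implies termination on all states, by instantiating with a solution of the store. Part (a) now follows from Theorem 2(a).

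For (b), first eliminate each guard `s == t` by applying a most general unifier of s and t to the rule. Delete the rule if there is no unifier. The remaining tests depend only on the *sort* of a term: variable, constant, ground compound, or non-ground compound. The sort of a compound term is determined by the sorts of its arguments.

**Generic instances.** Fix a finite set of *named* symbols containing those of P. A *pattern* is a term built from named symbols and sorted meta-variables. A *pattern state* has patterns as arguments, and its store specifies the sort of each meta-variable.

Its *generic instance* replaces each meta-variable, according to its sort, by a new Prolog variable, a new constant, a term g(c), or a term g(V). Different meta-variables receive different new symbols and variables.

Call E *uniform* if it is decidable on closed atoms, and two patterns that are E-equivalent in the generic instance are E-equivalent in all instances. Equality is uniform. So is permutation of list elements with the tail fixed, the motivating equivalence of [CK].

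Distinct patterns have distinct generic instances. A rule head can only inspect named symbols. Consequently, heads match the generic instance exactly when they match the patterns, and then they match every instance. Sort tests have the same value in all instances.

So a pattern state and its generic instance have the same derivation tree. By uniformity, one is confluent exactly when the other is.

**A core system.** Let x be a closed state. Let D be the greatest depth at which a function symbol or constant occurs in a head. Let M_A be the set of terms with named root that occur at depth at most D in the labels of A. Define

- gen_A(f(t₁,…,t_k)) = f(gen_A(t₁),…,gen_A(t_k)) if f(t₁,…,t_k) ∈ M_A;
- gen_A(t) = z_t otherwise, where z_t is a meta-variable with the sort of t.

Apply gen_A to the arguments of the occurrences in A. This preserves the symbols that heads inspect, equalities between subterms, and sorts. So every rule application within A remains enabled. Keeping the records within A gives a pattern state x_A.

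For A ⊆ A′ we have M_A ⊆ M_A′. Hence the substitutions z_t ↦ gen_A′(t) and z_t ↦ t make these states a core system.

The depth of gen_A(t) is at most |M_A|, because the subterms along a path are distinct. For |A| ≤ 2h², this depth has a computable bound b.

**The algorithm.** List, up to renaming, all pattern states in the counting invariant that have at most 2h² atoms and argument depth at most b, with all possible histories. Check whether their generic instances are confluent.

A failed check is an actual counterexample. If every check succeeds, Proposition 5, applied to the closed states of the invariant, proves confluence. ∎

## 8. The undecidability results

Encoding a bounded machine run in a term is a familiar technique, used for instance in undecidability proofs for ground confluence [KNO] and constrained rewriting [SMM]. Here the programs must also behave correctly on states containing arbitrary machine configurations.

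Represent a deterministic two-counter machine M by transitions l → r between configuration terms. The left sides are pairwise non-unifiable, and every variable of r occurs in l. Let c₀ be the initial configuration. The run from c₀ is infinite unless it reaches the constant `halt`. The constants `halt`, `yes` and `no` have no transitions.

Both problems below are in Π⁰₁, since one can enumerate states or queries and compute all their final states.

**Proof of Theorem 3(c).** Take this program.

```
start(X)    <=> fail.
start(X)    <=> run(X, c0).
run(X, l)   <=> test(X), go(X, r).     for each transition l → r
go(s(X), C) <=> run(X, C).
test(X)     <=> var(X)    | fail.
test(X)     <=> X \= s(_) | fail.
```

It terminates because each pass through `go` shortens the first argument. Atoms evolve independently, and every atom other than `start` has a unique outcome. So the program is confluent exactly when `run(t,c0)` fails for every term t.

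Write t = sⁿ(t′), where the root of t′ is not the unary symbol s. Then `run(t,c0)` fails exactly when M makes at least n + 1 steps. Hence the program is confluent if and only if M never halts.

For `>=`, guard both `start` rules by `X >= 0` and replace the last three rules by these.

```
go(X, C) <=> X >= 1 | run(X-1, C).
test(X)  <=> 1 >= X | fail.
```

The same argument applies, with the value of X in place of its depth. For `is`, express `X >= Y` as `0 is min(0, X-Y)`. ∎

**Proof of Theorem 4.** Take this program.

```
k(N)              ==> m(N, c0).
m(s(N), l)        <=> m(N, r).         for each transition l → r
k(_) \ m(_, halt) <=> m(0, yes).
k(_) \ m(_, halt) <=> m(0, no).
m(_,_), m(_,_)    <=> fail.
```

No rule creates a `k`, so the first rule fires finitely often. Each `m` atom undergoes finitely many transitions, and at most one replacement by `yes` or `no`. Thus the program terminates on all states.

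Queries containing `fail` always fail. For any other query, let j be the total number of its `k` and `m` atoms. All rules except the last preserve the number of `m` atoms plus the number of pending tokens. This sum initially equals j.

- If j ≥ 2, every maximal derivation fails.
- If j ≤ 1 and there is no `k`, the computation is deterministic.
- A query `k(t)` is deterministic unless it reaches `m(_,halt)`, in which case it has two answers. This happens for some t exactly when M halts.

So every query is confluent if and only if M never halts. ∎

The states reachable from queries form an invariant that depends on the history. Theorem 4 therefore shows that Theorem 2(c) cannot extend even to this most natural history-dependent invariant.

## 9. What remains open

I have not settled decidability for programs that combine multi-headed propagation rules with undetermined fresh variables. Theorem 1 shows that the classical test is unsound for general programs. My proof does not cover this class, because the two halves in Lemma 4 would create different variables.

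The decision procedures also do not cover incompatible equivalences, or non-logical guards combined with variable binding.
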